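\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}}{{\mbox{\,$\blacksquare$}\medskip\par}}
\newcommand{\E}{\mathbb{E}}

\title{Short Proofs for the Binary Energy Harvesting \\ Channel with a Unit-Sized Battery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the noiseless binary channel whose transmitter harvests energy at random and can store one unit of it. Tutuncuoglu, Ozel, Yener and Ulukus expressed its capacity as the maximum of $I(U;T)/\E[T]$, where $T$ is the time between consecutive 1s and $U$ is an auxiliary random variable. Their derivation first equates the capacity with that of a timing channel, and then invokes Shannon's theorem on causal state information. We give a short, self-contained proof that needs neither step. One chain rule bounds block codes and timing codes together, and one use of Markov's inequality produces a code of both kinds. The equality of the two capacities then comes out as a conclusion. We also replace the majorization argument behind the state leakage upper bound with a two-step estimate on hazard rates. The asymptotic optimality of modulo encoding and the ternary capacity formula follow in a few lines each.
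\end{abstract}

\section{Introduction}

We study a transmitter that runs on harvested energy, holds at most one unit of it, and spends that unit whenever it sends a 1. The receiver sees the transmitted bits without noise, but it does not see the battery, and so cannot tell a chosen 0 from a forced one. This model is known as the binary energy harvesting channel (BEHC).

References \cite{isit13,isit14,source} develop the basic results for the BEHC. The main result of \cite{source}, obtained by combining its Lemma~1 and Theorem~1, is a single-letter capacity formula. Reference \cite{source} also derives a state leakage upper bound, which it uses to locate the capacity numerically, and shows that a modulo scheme is asymptotically optimal when energy is scarce. References \cite{mao,shaviv} give multi-letter expressions for more general batteries and channels. More recently, \cite{shemuel} computes the capacity of the BEHC to any prescribed precision by convex programs on auxiliary graphs. That is a different characterization, built on the theory of finite-state channels with feedback. The simplest earlier proof of the single-letter formula known to us is the one in \cite{isit13,source}.

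That proof follows the treatment of timing channels in \cite{queues} and rests on two steps. The first is a lemma equating the capacity of codes that have a fixed number of channel uses with the capacity of codes that have a fixed number of 1s. It is justified in \cite{source} by the correspondence between a binary sequence and its gaps. A full conversion needs a further argument, because a block contains a random number of 1s. The second is Shannon's theorem on causal state information \cite{shannon58}, which has to be carried over to infinite alphabets and to symbols of random duration.

In this paper, we remove both steps. We write the converse as a linear inequality between information and time, which is unaffected by where the receiver stops reading. We then build one code that serves under both definitions of rate. The tools are classical. The chain rule over gaps and the codebook of strategies also underlie \cite{source}, the error estimate is of the type in \cite{shannon57,ppv10}, and padding a stopped sequence with a null symbol is familiar from variable-length coding \cite{ppv11}. The gain for the capacity formula is therefore a complete proof with fewer parts and no appeal to a coding theorem; we claim no new coding technique. For the leakage bound, which has the longest proof in \cite{source}, our argument is different in kind. It bounds the hazard rate of a gap and never examines the posterior distribution of the state. Expressing entropy through hazard rates goes back to \cite{mcfadden}, and \cite{sundaresan} uses the related intensity viewpoint to simplify the capacity proof for the exponential server queue.

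\section{Channel Model}

The harvests $E_0,E_1,\ldots$ are i.i.d.\ Bernoulli($q$) with $0<q\leq 1$, and we set $r=1-q$. The message $W$ is uniform on $\{1,\ldots,M\}$ and independent of the harvests. In channel use $i\geq 1$, the encoder selects a bit $X_i\leq S_i$ as a function of $W$ and the battery states $S^i$, where
\begin{equation}
S_1=E_0,\qquad S_{i+1}=\min\{S_i-X_i+E_i,\,1\}.
\end{equation}
The receiver observes $Y_i=X_i$. A \emph{block code} of length $n$ estimates $W$ from $Y^n$ and has rate $(\log M)/n$. The capacity $C_{BEHC}$ is the supremum of the rates achievable with average error probability $P_e\to0$ as $n\to\infty$.

Logarithms are in base 2, and $H_2$ denotes binary entropy. We use the standard fact that the geometric distribution maximizes entropy under a mean constraint: if $T\in\{1,2,\ldots\}$ and $\E[T]\leq\mu$, then
\begin{equation}\label{maxent}
H(T)\leq \mu H_2(1/\mu)\leq\log(e\mu).
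\end{equation}

\section{Timing Representation and Capacity of the BEHC}

\subsection{Gaps and Timing Codes}

We call a transmitted 1 a \emph{pulse}, and place a fictitious zeroth pulse in channel use 0. Consider an encoder that never stops sending pulses. Let $T_k$ be the gap from pulse $k-1$ to pulse $k$. Let $Z_k$ be the number of consecutive failed harvests, starting with the channel use of pulse $k-1$. These harvests occur after that pulse has been sent. Hence $Z_k$ is independent of $(W,Z^{k-1})$ and is distributed as a geometric variable $Z$ with
\begin{equation}\label{geom}
\Pr[Z\geq t]=r^t,\qquad t=0,1,\ldots
\end{equation}
The battery is empty for $Z_k$ channel uses and then stays full until the next pulse, so $Z_k$ is all that the encoder learns during the gap. Therefore, as observed in \cite{isit13,source},
\begin{equation}\label{gap}
T_k=Z_k+v_k(W,Z^k),\qquad v_k\in\{1,2,\ldots\}.
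\end{equation}
Conversely, any such functions $v_k$ define a feasible encoder.

A \emph{timing code} of length $m$ estimates $W$ from $T^m$. Its duration is $D=T_1+\cdots+T_m$, assumed to have finite mean, and its rate is $(\log M)/\E[D]$. The timing capacity $C_T$ is the supremum of the rates achievable with $P_e\to 0$ as $m\to\infty$. We assume no relation between $C_T$ and $C_{BEHC}$.

\subsection{Capacity of the BEHC and the Timing Channel}

Define
\begin{equation}\label{defC}
C=\sup_{p(u),\,v(u,z)}\frac{I(U;T)}{\E[T]},\qquad T=Z+v(U,Z),
\end{equation}
where $U$ is any random variable independent of $Z$, the function $v$ takes positive integer values, and $\E[T]<\infty$. By (\ref{maxent}), $H(T)$ is finite and $C\leq1$. The following theorem contains both Lemma~1 and Theorem~1 of \cite{source}.

\begin{theorem}\label{thm_capacity}
$C_{BEHC}=C_T=C$.
\end{theorem}

\begin{Proof}
For the converse, let the receiver stop after $K\leq m$ gaps, by any rule based on the gaps it has read. Overwrite $T_k$ by 0 for $k>K$, and let $D=T_1+\cdots+T_m$. Then
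\begin{equation}\label{converse}
(1-P_e)\log M-1\;\leq\; I(W;T^m)=\sum_{k=1}^m I(W;T_k|T^{k-1})\;\leq\; C\,\E[D],
\end{equation}
where the first step is Fano's inequality. For the last step, condition on a value of $T^{k-1}$. If the receiver has stopped, then $T_k=0$ and contributes to neither side. Otherwise, put $U=(W,Z^{k-1})$. The conditioning event is determined by $U$, so $Z_k$ remains geometric and independent of $U$. Thus (\ref{gap}) and (\ref{defC}) give $I(W;T_k)\leq I(U;T_k)\leq C\,\E[T_k]$ under the conditional distribution. Averaging and summing over $k$ proves (\ref{converse}).

For a timing code, take $K=m$. Since $\E[D]\geq m\to\infty$, we get $C_T\leq C$. For a block code, let the encoder continue after channel use $n$ by sending a pulse whenever it can, and stop at the first such pulse. The $K\leq n+1$ gaps determine $Y^n$, and $\E[D]\leq n+1+\E[Z]=n+1/q$. Hence $C_{BEHC}\leq C$.

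For achievability, fix $(U,v)$ with $\mu=\E[T]<\infty$, let $0<R<I(U;T)$, and take $M=\lceil2^{mR}\rceil$. Draw a codebook of independent copies $U_k(w)$ of $U$, for $k\leq m$ and $w\leq M$, and transmit the gaps $T_k=Z_k+v(U_k(W),Z_k)$. The decoder selects a message maximizing
\begin{equation}
\Lambda(w)=\prod_{k=1}^m\frac{p(T_k|U_k(w))}{p(T_k)},
\end{equation}
where $p(t|u)$ and $p(t)$ are those of the pair $(U,T)$. Given $W$, its codeword and $T^m$, every other $\Lambda(w)$ has mean 1. By Markov's inequality, it reaches $\Lambda(W)$ with probability at most $1/\Lambda(W)$. The error probability averaged over codebooks therefore satisfies
\begin{equation}\label{direct}
\bar P_e\leq\E\left[\min\{1,\,M/\Lambda(W)\}\right].
\end{equation}
The pairs $(U_k(W),T_k)$ are i.i.d.\ copies of $(U,T)$, and the terms of $\log\Lambda(W)$ are integrable because $H(T|U)\leq H(T)<\infty$. By the law of large numbers, $\frac1m\log\Lambda(W)\to I(U;T)>R$ and $D/m\to\mu$, almost surely and in mean. So (\ref{direct}) tends to zero, and there is a sequence of codebooks with
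\begin{equation}\label{both}
P_e+\E\left|D/m-\mu\right|\to0.
\end{equation}
As timing codes, these have rates tending to $R/\mu$. To use them as block codes, fix $\epsilon>0$, take $m=\lfloor n/(\mu+\epsilon)\rfloor$, and send zeros after pulse $m$. By (\ref{both}), all $m$ pulses fall within the block with probability tending to 1, so the rate $R/(\mu+\epsilon)$ is achievable. Letting $\epsilon\to0$ and $R\to I(U;T)$, and optimizing over $(U,v)$, shows that both capacities are at least $C$.
\end{Proof}

We remark that the converse uses only countably valued $U$, while achievability holds for every $U$. Restricting (\ref{defC}) to discrete $U$ thus leaves its value unchanged. Moreover, discarding the worse half of the messages makes (\ref{both}) hold uniformly for each remaining message. The theorem therefore also holds if the error probability and the mean duration are measured for the worst message.

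\subsection{Existence of a Maximizer}

Reference \cite{source} writes (\ref{defC}) with a maximum, while its proof works with the supremum. For completeness, we check that the supremum is attained when $U$ may be any random strategy. No coding result in this paper depends on this fact.

\begin{lemma}\label{lem_max}
The supremum in (\ref{defC}) is a maximum.
\end{lemma}

\begin{Proof}
Replacing $U$ by the random function $F(z)=z+v(U,z)$ changes neither $T=F(Z)$ nor the mutual information. We regard $F$ as a point of the compact metrizable space $\prod_{z\geq0}\{z+1,z+2,\ldots,\infty\}$. Take a sequence of distributions of $F$ whose ratios tend to $C$. We have $C>0$, since the parity of $T$ can carry one bit. By (\ref{maxent}), the means $\E[T]$ are then bounded by some $\beta$. Pass to a weakly convergent subsequence.

Let $T'=\min\{T,L\}$. The distribution of $T'$ given $F=f$ is continuous in $f$, so $\E[T']$ and $I(F;T')$ converge to their values under the limit distribution. Letting $L\to\infty$ shows that the mean of $T$ under the limit is at most the lower limit of the means. Next, with $\alpha=\Pr[T\geq L]\leq\beta/L$, (\ref{maxent}) gives
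\begin{equation}
0\leq I(F;T)-I(F;T')\leq H(T|T')\leq\alpha\log(e\beta/\alpha),
\end{equation}
which vanishes as $L\to\infty$, uniformly over the sequence and its limit. Hence $I(F;T)$ converges to its value under the limit, whose ratio is therefore at least $C$. Since $F(Z)$ is almost surely finite under the limit, we may take $U=F$, with $v(f,z)=f(z)-z$ where this is finite and $v(f,z)=1$ elsewhere.
\end{Proof}

\section{State Leakage Upper Bound}

The leakage bound amounts to a lower bound on $H(T|U)=I(Z;T|U)$. Reference \cite{source} obtains it by describing every possible posterior of $Z$ given $(U,T)$, and comparing each with a truncated geometric distribution in the majorization order. We need only that a gap cannot end before energy arrives. Let
\begin{equation}
\Delta_t=\frac{H_2(r^t)}{1-r^t},
\end{equation}
which is the slope of the chord of $H_2$ over the interval $[0,1-r^t]$.

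\begin{lemma}\label{lem_hazard}
If $T\in\{1,2,\ldots\}$ satisfies $\Pr[T>t]\geq r^t$ for all $t\geq1$, then $H(T)\geq\E[\Delta_T]$.
\end{lemma}

\begin{Proof}
For each $t$ with $\Pr[T\geq t]>0$, the hazard rate $h_t=\Pr[T=t\,|\,T\geq t]$ satisfies
\begin{equation}
1-h_t=\Pr[T>t\,|\,T\geq t]\geq\Pr[T>t]\geq r^t.
\end{equation}
A concave function lies above its chords, so $H_2(h_t)\geq h_t\Delta_t$. The chain rule, applied to the indicators of $\{T=1\},\{T=2\},\ldots$, now gives
\begin{equation}
H(T)\geq\sum_t\Pr[T\geq t]\,H_2(h_t)\geq\sum_t\Pr[T=t]\,\Delta_t,
\end{equation}
as claimed.
\end{Proof}

This yields Theorem~2 of \cite{source} at once.

\begin{theorem}
Let $\mathcal P$ be the set of distributions on $\{1,2,\ldots\}$ that have finite mean and satisfy $\sum_{t=1}^s p(t)\leq1-r^s$ for all $s\geq1$. Then
\begin{equation}
C_{BEHC}=C_T\leq\sup_{p\in\mathcal P}\frac{H(T)-\sum_{t=1}^\infty\Delta_t\,p(t)}{\E[T]}.
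\end{equation}
\end{theorem}

\begin{Proof}
In (\ref{defC}), $T>Z$ and $Z$ is independent of $U$, so $\Pr[T>t\,|\,U]\geq r^t$ by (\ref{geom}). Averaging over $U$ places the distribution of $T$ in $\mathcal P$. Applying Lemma~\ref{lem_hazard} for each value of $U$ gives $H(T|U)\geq\E[\Delta_T]$. Substituting in $I(U;T)=H(T)-H(T|U)$ and using Theorem~\ref{thm_capacity} finishes the proof.
\end{Proof}

\section{Asymptotic Optimality of Modulo Encoding}

The modulo scheme of \cite{isit13,source} takes $U\in\{0,\ldots,N-1\}$ and $v(u,z)=((u-z)\bmod N)+1$, so that $U=(T-1)\bmod N$. Let $R_A^{mod}$ be its best rate over $N$ and $p(u)$. An explicit choice of $N$ proves Theorem~3 of \cite{source} without solving any optimization problem.

\begin{theorem}
As $q\to0$, we have $R_A^{mod}/C\to1$.
\end{theorem}

\begin{Proof}
Every $T$ in (\ref{defC}) has mean at least $1/q$, so (\ref{maxent}) gives $C\leq H_2(q)$ for $q\leq1/2$. The modulo scheme with uniform $U$ has $I(U;T)=\log N$ and $\E[T]\leq N+1/q$. Hence
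\begin{equation}\label{sandwich}
\frac{q\log N}{1+qN}\leq R_A^{mod}\leq C\leq H_2(q).
\end{equation}
For $N=\lceil 1/(q\log(1/q))\rceil$, we have $qN\to0$ and $\log N\sim\log(1/q)$. Both ends of (\ref{sandwich}) are then asymptotic to $q\log(1/q)$.
\end{Proof}

\section{Extension to the Ternary Channel}

In the ternary energy harvesting channel (TEHC), pulse $k$ carries a sign $L_k\in\{-1,1\}$ at no extra energy cost. The proof of Theorem~\ref{thm_capacity} also gives Theorem~4 of \cite{source}.

\begin{theorem}
With $U$, $v$ and $T$ as in (\ref{defC}),
\begin{equation}\label{ternary}
C_{TEHC}=\max_{p(u),\,v(u,z)}\frac{I(U;T)+1}{\E[T]}.
\end{equation}
\end{theorem}

\begin{Proof}
Apply the chain rule in (\ref{converse}) to the pairs $(T_k,L_k)$, both set to 0 after stopping. Given past pairs for which the receiver has not stopped, we have $I(W;T_k,L_k)\leq I(U;T_k)+1$ with $U=(W,Z^{k-1})$. Hence (\ref{converse}) holds with $C$ replaced by the supremum of the ratio in (\ref{ternary}). For achievability, use the same code as before and place $m$ further message bits in the signs. The proof of Lemma~\ref{lem_max} is unaffected by adding 1 to the numerator.
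\end{Proof}

\section{Conclusion}

We have derived the capacity of the BEHC from the two inequalities (\ref{converse}) and (\ref{direct}). Each applies to block codes and timing codes alike, so neither an equivalence lemma nor a coding theorem for channels with state is required. We have also shown that the state leakage bound uses nothing about the battery beyond the tail estimate $\Pr[T>t\,|\,U]\geq(1-q)^t$, from which it follows by the concavity of binary entropy.

\end{document}
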